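\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\lb}{\overline{\Delta}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\tn}{\widetilde{n}}
\newcommand{\tu}{\widetilde{\mathbf{u}}}
\newcommand{\tp}{\widetilde{\phi}}
\newcommand{\tri}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Short Proof of the Dispersive Limit of the\\
Euler-Poisson System in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

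\begin{abstract}
We give a short proof of Pu's theorem that, for well-prepared data, long
ion-acoustic waves of the Euler-Poisson system follow the
Kadomtsev-Petviashvili II equation in $\R^2$ and the Zakharov-Kuznetsov
equation in $\R^3$. With the logarithm of the density as unknown, the remainder
and its derivatives solve a linear system in which the nonlinearity of the
Poisson equation is only a source term. One $L^2$ estimate for this system
covers both scalings and every ion temperature $T_i\geq0$.
\end{abstract}

\section{Introduction}

The ions of a plasma with Boltzmann electrons obey the Euler-Poisson system
\begin{equation}\label{ep}
\begin{cases}
\partial_tn+\nabla\cdot(n\bu)=0,\\
\partial_t\bu+\bu\cdot\nabla\bu+\nabla(T_i\log n+\phi)=B\bu,\\
\Delta\phi=e^{\phi}-n.
\end{cases}
\end{equation}
The unknowns are the density $n$, the velocity $\bu$ and the potential $\phi$ on
$\R^d$, and the constant $T_i\geq0$ is the temperature of the ions. We take
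$B=0$ if $d=2$. If $d=3$, a magnetic field along $\be=(1,0,0)$ exerts the force
$B\bu=\bu\times\be$.

Small long waves of \eqref{ep} are formally governed by the
Kadomtsev-Petviashvili II equation (KPE) if $d=2$ and by the
Zakharov-Kuznetsov equation (ZKE) if $d=3$. Following the one-dimensional work
of Guo and Pu \cite{GP}, Pu \cite{Pu} justified the first limit for $T_i>0$ and
the second for $T_i\geq0$. His proof substitutes the continuity and Poisson
equations into the work of the electric field. It needs bounds on time
derivatives of the remainder, and a second family of energy estimates when
$T_i=0$.

Independently, Lannes, Linares and Saut \cite{LLS} justified the ZKE limit, and
theirs is the method closest to ours. They symmetrize the cold system by the
Poisson operator linearized at the unknown potential, and start from an $L^2$
estimate for a linear system. Warm ions are treated afterwards, in spaces that
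depend on the temperature. Liu and Pu \cite{LP} obtained a cold KP limit for the
quantum system, with a longer expansion and weighted norms, and indicated that
their argument extends to Boltzmann electrons. For kinetic versions of these
limits see \cite{HK}, and for uniform estimates in the related quasineutral
limit see \cite{CG,GHR,WY}.

Our aim is a shorter proof of the theorem of \cite{Pu}. It rests on three
observations.
\begin{enumerate}
\item In the unknowns $(\log n,\bu)$, the fluid equations have constant
coefficients apart from a scalar transport operator.
\item For waves of amplitude $\e$, errors of size $\e^{3/2}$ are allowed in the
Poisson equation for the remainder. Once this equation is divided by the
approximate density, all its nonlinear terms and all its commutators are that
small. What is left is a linear operator $P$ that does not depend on the
unknown solution.
\item The symmetrizer $(T_i+P^{-1})^{-1}$ for the velocity produces the norm of
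\cite{Pu} both for $T_i>0$ and for $T_i=0$. After a splitting of the velocity,
it can be handled by integration by parts alone.
\end{enumerate}
As a result we never differentiate the Poisson equation in time, estimate a
time derivative of the remainder, or invert a variable coefficient operator in
$H^s$. The proof also covers $d=2$, $T_i=0$ and every real Sobolev index
$s>d/2+1$.

Several ingredients are borrowed. The expansions, the notation $\nb$ and the
norms are those of \cite{Pu}. The reduction to a linear $L^2$ estimate follows
\cite{LLS,GHR}, and for $T_i=0$ our energy is a variant of that of \cite{LLS}.
Nonlocal symmetrizers for $T_i>0$ go back to the pseudodifferential estimates
of \cite{CG}. The logarithmic density is classical for isothermal flow; see
\cite{BFT} for a recent use. Absorbing nonlinear terms through the smallness of
the remainder is standard for modulation equations \cite{KSM}.

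Section 2 sets up the expansion and the remainder system and states Theorem
\ref{th}. Section 3 proves it. The classical tools we use are collected in
Appendix A. They are the Kato-Ponce inequality, Friedrichs' lemma, and local
existence for fixed $\e$.

We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and inner product of
$L^2(\R^d)$, and $[\cdot,\cdot]$ for a commutator. We set
$\partial_j=\partial_{x_j}$, $\Lambda=(1-\Delta)^{1/2}$ and
$\|y\|_s=\|\Lambda^sy\|$. The index $s>d/2+1$ is fixed, so $H^s$ is an algebra
contained in $W^{1,\infty}$.

\section{Formal derivation and the main result}

\subsection{Formal derivation of the KPE and the ZKE}

Let $0<\e\leq1$ and $V=\sqrt{1+T_i}$. Take $\e^{3/2}t$ and $\e^{1/2}(x_1-Vt)$ as
new variables, together with $\e x_2$ if $d=2$ and $\e^{1/2}(x_2,x_3)$ if $d=3$.
Put
\[
\nb=(\db_1,\dots,\db_d)=
\begin{cases}
(\partial_1,\sqrt\e\,\partial_2),&d=2,\\
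(\partial_1,\partial_2,\partial_3),&d=3,
\end{cases}
\qquad \lb=\nb\cdot\nb .
\]
In both dimensions \eqref{ep} becomes
\begin{subequations}\label{sc}
\begin{align}
\e\partial_tn-V\partial_1n+\nb\cdot(n\bu)&=0,\label{sc-n}\\
\e\partial_t\bu-V\partial_1\bu+\bu\cdot\nb\bu+\nb(T_i\log n+\phi)
 -\e^{-1/2}B\bu&=0,\label{sc-u}\\
\e\lb\phi-e^\phi+n&=0.\label{sc-p}
\end{align}
\end{subequations}
The approximate solution is $(n_a,\bu_a,\phi_a)=(1+\e\tn,\e\tu,\e\tp)$, where
$\tu=(\widetilde u_1,\widetilde u_\perp)$ and
\[
(\tn,\widetilde u_1,\tp)=\sum_{j=1}^3\e^{j-1}(n^{(j)},u_1^{(j)},\phi^{(j)}),
\qquad
\widetilde u_\perp=
\begin{cases}
\sum_{j=1}^3\e^{j-1/2}u_\perp^{(j)},&d=2,\\[2pt]
\sum_{j=1}^6\e^{j/2}u_\perp^{(j)},&d=3.
\end{cases}
\]
The profiles do not depend on $\e$. They are required to cancel the
coefficients of $\e,\e^{3/2},\dots,\e^{7/2}$ when $(n_a,\bu_a,\phi_a)$ is
inserted in \eqref{sc}.

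The lowest orders give $\phi^{(1)}=n^{(1)}$ and $u_1^{(1)}=Vn^{(1)}$. They also
give $\partial_1u_\perp^{(1)}=V\partial_2n^{(1)}$ if $d=2$, and
$u_\perp^{(2)}=V^3\partial_1\nabla_\perp n^{(1)}$ if $d=3$. At order $\e^2$, add
$V$ times \eqref{sc-n}, the first component of \eqref{sc-u}, and $\partial_1$ of
\eqref{sc-p}. Then $n^{(2)},u_1^{(2)},\phi^{(2)}$ cancel, and there remain the
KPE and the ZKE:
\begin{align*}
\partial_1\Big(\partial_tn^{(1)}+Vn^{(1)}\partial_1n^{(1)}
 +\frac1{2V}\partial_1^3n^{(1)}\Big)+\frac V2\partial_2^2n^{(1)}&=0
 &&(d=2),\\
\partial_tn^{(1)}+Vn^{(1)}\partial_1n^{(1)}
 +\frac1{2V}\partial_1\Delta n^{(1)}
 +\frac{V^3}2\partial_1\Delta_\perp n^{(1)}&=0
 &&(d=3).
\end{align*}

As in \cite{Pu}, sufficiently smooth profiles are assumed to be given on an
interval $[0,\tau_*)$, and we fix any $\tau_0<\tau_*$. To say exactly what we
need from them, let
\[
\sigma=\begin{cases}0,&T_i>0,\\ 1,&T_i=0,\end{cases}\qquad
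\|U\|_{s,*}^2=\|U\|_s^2+\sigma\e\|\nb U\|_s^2,\qquad \|U\|_*=\|U\|_{0,*}.
\]
Denote by $\e^3r_1$, $\e^3r_2$, $\e^4r_3$ the left sides of
\eqref{sc-n}, \eqref{sc-u}, \eqref{sc-p} evaluated at $(n_a,\bu_a,\phi_a)$. We
use only that $(\tn,\tu)\in C([0,\tau_0];H^s\times H^{s+\sigma})$ and that, on
$[0,\tau_0]$,
\begin{equation}\label{H}
\|(\tn,\nb\tn,r_1,r_3)\|_s+\|(\tu,\nb\tu,r_2)\|_{s,*}
+\e^{-1}\|\tp-\tn\|_s\leq M
\end{equation}
with $M$ independent of $\e$.

This holds for small $\e$ if, for instance, the profiles lie in
$C([0,\tau_0];H^{s+2})\cap C^1([0,\tau_0];H^{s+1})$. Indeed, the three left
sides are then power series in $\sqrt\e$ that converge in $H^{s+1}$, $H^{s+1}$
and $H^s$, uniformly in $t$, and they have no terms of order below $\e^4$. The
last term of \eqref{H} is bounded because $\phi^{(1)}=n^{(1)}$.

\subsection{Remainder system}

Define the remainder $(N,U,\Phi)$, and a logarithmic version $W$ of $N$, by
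\begin{equation}\label{exp}
(n,\bu,\phi)=(n_a,\bu_a,\phi_a)+\e^2(N,U,\Phi),\qquad n=n_ae^{\e^2W}.
\end{equation}
Set
\begin{gather*}
a=\frac1{n_a},\qquad \bv=\frac{\bu}{\e}=\tu+\e U,\qquad
X=\partial_t+\Big(\bv-\frac V\e\be\Big)\cdot\nb,\\
q(z)=\e^{-4}\big(e^{\e^2z}-1-\e^2z\big).
\end{gather*}

\begin{proposition}
If $(n,\bu,\phi)$ solves \eqref{sc} and $n,n_a>0$, then
\begin{subequations}\label{re}
\begin{align}
XW+\e^{-1}\nb\cdot U&=f,\label{re-1}\\
XU+\e^{-1}\nb(T_iW+\Phi)-\e^{-3/2}BU&=g,\label{re-2}\\
\Phi-\e a\lb\Phi&=W+\e^{3/2}h,\label{re-3}
\end{align}
\end{subequations}
where
\begin{gather*}
f=-a(U\cdot\nb\tn+r_1),\qquad g=-U\cdot\nb\tu-r_2,\\
h=\sqrt\e\,\big\{q(W)-ae^{\phi_a}q(\Phi)+\e^{-2}(1-ae^{\phi_a})\Phi+ar_3\big\}.
\end{gather*}
\end{proposition}

\begin{proof}
Equation \eqref{sc-n} says that $X\log n=-\nb\cdot\tu-\e\nb\cdot U$. The
definition of $r_1$ says that
\begin{equation}\label{Xa}
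X\log n_a=-\nb\cdot\tu-\e^2f.
\end{equation}
The difference of these identities is $\e^2$ times \eqref{re-1}. Subtracting the
definition of $r_2$ from \eqref{sc-u} gives $\e^3$ times \eqref{re-2}. Finally,
\eqref{sc-p} and the definition of $r_3$ give
\[
\e\lb\Phi=e^{\phi_a}\big(\Phi+\e^2q(\Phi)\big)-n_a\big(W+\e^2q(W)\big)-\e^2r_3,
\]
and multiplication by $a$ yields \eqref{re-3}.
\end{proof}

\subsection{Main result}

Solutions of \eqref{sc} are understood to have $\inf n>0$ and $(n-1,\bu,\phi)$
continuous in time with values in $H^s\times H^{s+\sigma}\times H^{s+2}$. Let
\[
\tri{(N,U,\Phi)}_s^2=\|N\|_s^2+\|U\|_{s,*}^2
+\|\Phi\|_s^2+\e\|\nb\Phi\|_s^2+\e^2\|\lb\Phi\|_s^2 .
\]

\begin{theorem}\label{th}
Let $d\in\{2,3\}$, $T_i\geq0$ and $s>d/2+1$, and assume \eqref{H}. There are
constants $c_0,C_0>0$, depending only on $s,T_i,M,\tau_0$, with the following
property. Suppose that the initial data satisfy \eqref{sc-p} and have the form
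\eqref{exp}, with $(N_0,U_0,\Phi_0)\in H^s\times H^{s+\sigma}\times H^s$ and
\begin{equation}\label{data}
\sqrt\e\,\big(1+\|N_0\|_s+\|U_0\|_{s,*}\big)\leq c_0 .
\end{equation}
Then \eqref{sc} has a unique solution on $[0,\tau_0]$ with these data, and
\begin{equation}\label{main}
\sup_{[0,\tau_0]}\tri{(N,U,\Phi)}_s^2\leq
C_0\big(1+\|N_0\|_s^2+\|U_0\|_{s,*}^2\big).
\end{equation}
In particular, if $\|N_0\|_s+\|U_0\|_{s,*}$ is bounded independently of $\e$,
there is $\e_0>0$ such that for $0<\e<\e_0$:

\smallskip
\noindent 1) if $T_i>0$, then
$\ \sup_{[0,\tau_0]}\|(N,U,\Phi)\|_s^2\leq C_0(1+\|(N_0,U_0,\Phi_0)\|_s^2)$;

\smallskip
\noindent 2) if $T_i=0$, then
$\ \sup_{[0,\tau_0]}\tri{(N,U,\Phi)}_s^2\leq C_0(1+\tri{(N_0,U_0,\Phi_0)}_s^2)$.
\end{theorem}

Thus $(n-1)/\e$, $u_1/(V\e)$ and $\phi/\e$ all converge to the solution
$n^{(1)}$ of the KPE or the ZKE, at the rate $\e$ in $H^s$ and uniformly on
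$[0,\tau_0]$.

\begin{remark}
Theorem 2.1 of \cite{Pu} consists of 1) for $d=2,3$ and 2) for $d=3$, with our
index $s$ called $s'$ and $s'\geq4$. Condition \eqref{H} makes precise the
standing assumption there that the profiles are smooth enough. The bound
displayed with that assumption does not list every term of \eqref{H} at the top
index, but the proof in \cite{Pu} uses them. In the numbering of the arXiv
version, $\nb\tu$ and $\nb\tn$ are bounded in $H^{s'}$ in the estimates of $I_3$
and $I_{65}$, and $r_3$ in Lemma 2.1. For $T_i=0$, so are $\nabla^2\tu$ and
$\nabla r_2$, in the estimates of $K_5$ and $K_6$.
\end{remark}

\section{Proof of Theorem \ref{th}}

Constants $C$ depend only on $s,T_i,M,\tau_0$ unless otherwise stated. Since
\eqref{data} implies $\e\leq c_0^2$, we may take $\e$ small in terms of these
quantities. We begin with the Poisson equation.

\begin{lemma}\label{L1}
There is $\eta>0$, independent of $\e$, such that for $\|n-1\|_s\leq\eta$
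equation \eqref{sc-p} has exactly one solution $\phi=S(n)$ in $H^s$. For two
such densities,
\begin{equation}\label{lip}
\|(1-\e\lb)(S(n)-S(n'))\|_k\leq2\|n-n'\|_k,\qquad k\in\{0,s\}.
\end{equation}
\end{lemma}

\begin{proof}
With $F(\phi)=e^\phi-1-\phi$, the equation reads $(1-\e\lb)\phi=n-1-F(\phi)$.
If $\eta$ is small, then
$\|F(\phi)-F(\phi')\|_k\leq\frac12\|\phi-\phi'\|_k$ on the ball
$\|\phi\|_s\leq2\eta$. Since $(1-\e\lb)^{-1}$ has norm at most $1$ on $H^k$, the
contraction principle gives a solution in this ball. Subtracting the equations
for $n$ and $n'$ gives \eqref{lip}. Two solutions in $H^s$ with the same $n$
satisfy $\e\|\nb(\phi-\phi')\|^2+\ip{e^\phi-e^{\phi'}}{\phi-\phi'}=0$, so they
coincide.
\end{proof}

The next proposition is our only energy estimate. It is linear: $a$, $\bv$, $f$,
$g$ and $h$ are arbitrary functions, and $X$ is defined from $\bv$ as above.

\begin{proposition}\label{lin}
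Let $a$ and $\bv$ be bounded and continuous on $[0,\tau]\times\R^d$, with $a$
Lipschitz in $(t,x)$ and $\bv$ uniformly Lipschitz in $x$. Assume that
\begin{equation}\label{coef}
\tfrac12\leq a\leq2,\qquad \e^{-1}|\nb a|+|Xa|+|\nb\bv|\leq L,
\end{equation}
and put $Py=y-\e\nb\cdot(a\nb y)$. Let
$(W,U)\in C([0,\tau];L^2\times H^\sigma)$ and $\Phi\in L^\infty_tH^2$ satisfy
\eqref{re-1}, \eqref{re-2} and
\begin{equation}\label{P}
P\Phi=W+\e^{3/2}h,
\end{equation}
where $f,h\in L^\infty_tL^2$ and $g\in L^\infty_tH^\sigma$. Then
$Q=\|W\|^2+\|U\|_*^2$ satisfies
\[
Q(t)\leq CQ(0)+C\int_0^t\big(Q+\|f\|^2+\|g\|_*^2+\|h\|^2\big)\,dt',
\]
with $C$ depending only on $T_i$ and $L$.
\end{proposition}

\begin{proof}
Let $p(y,z)=\ip yz+\e\ip{a\nb y}{\nb z}$ be the symmetric form of $P$, which
acts on vectors componentwise. Split the velocity as
\[
U=Y+T_iG,\qquad Y=(1+T_iP)^{-1}U,\qquad G=PY,
\]
and define
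\[
E=\|W\|^2+p(Y,Y)+T_i\|G\|^2 .
\]
If $T_i=0$, then $Y=U$ and all terms with a factor $T_i$ are omitted. If
$T_i>0$, then $Y$ is given by the Lax-Milgram theorem, and
$\|U\|^2=\|Y\|^2+2T_i\,p(Y,Y)+T_i^2\|G\|^2$. In both cases
\begin{equation}\label{equiv}
C^{-1}Q\leq E\leq CQ .
\end{equation}

We may assume that $W,U,\Phi$ are smooth in $x$. Indeed, if $J_\delta$ is a
mollifier in $x$, then $J_\delta(W,U,\Phi)$ solves the same system with sources
\[
J_\delta f+[X,J_\delta]W,\qquad J_\delta g+[X,J_\delta]U,\qquad
J_\delta h+\e^{-3/2}[P,J_\delta]\Phi .
\]
As $\delta\to0$ these tend to $(f,g,h)$ in
$L^2_t(L^2\times H^\sigma\times L^2)$, by Lemma \ref{Fr} and because
$P:H^2\to L^2$ is bounded. After mollification, elliptic regularity with the
Lipschitz coefficient $a$ gives $Y\in L^\infty_tH^2$ and
$\partial_tY\in L^\infty_tH^1$, and the same holds for $T_iG=U-Y$. This
justifies the computations below.

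Pair \eqref{re-1} with $W$ and \eqref{re-2} with $G$. The magnetic term is a
multiple of $\ip{BU}G=p(BY,Y)+T_i\ip{BG}G$, which vanishes because $B$ is a
constant skew matrix. Hence $I_1+\e^{-1}I_2=I_3$, where
\begin{align*}
I_1&=\ip{XW}W+p(XY,Y)+T_i\ip{XG}G,\\
I_2&=\ip{\nb\cdot U}W+\ip{\nb(T_iW+\Phi)}G,\\
I_3&=\ip fW+\ip gG .
\end{align*}

\emph{Estimate of $I_1$.} Write $E=\int m\,dx$ with
$m=W^2+|Y|^2+\e a|\nb Y|^2+T_i|G|^2$. We have
$E'=\int(Xm+m\,\nb\cdot\bv)\,dx$ and $X\db_j=\db_jX-\db_j\bv\cdot\nb$. Therefore
\[
E'-2I_1=\int\Big(m\,\nb\cdot\bv+\e(Xa)|\nb Y|^2
-2\e a\sum_j\db_jY\cdot(\db_j\bv\cdot\nb)Y\Big)dx\leq CE
\]
by \eqref{coef}.

\emph{Estimate of $I_2$.} Insert $U=Y+T_iG$. The two terms containing $T_i$
cancel after an integration by parts. Using \eqref{P} and $G=PY$, we are left
with
\[
I_2=\ip{\nb\cdot Y}W+\ip{\nb\Phi}{PY}
=p(\nb\cdot Y,\Phi)+p(Y,\nb\Phi)-\e^{3/2}\ip{\nb\cdot Y}h .
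\]
The first two terms on the right add up to
\[
\sum_j\int\Big(\db_j(Y_j\Phi)+\e a\,\db_j(\nb Y_j\cdot\nb\Phi)\Big)dx
=-\e\sum_j\int\db_ja\;\nb Y_j\cdot\nb\Phi\,dx .
\]
Since $|\nb a|\leq L\e$, it follows that
\[
\e^{-1}|I_2|\leq C\sqrt\e\,\|\nb Y\|\big(\sqrt\e\,\|\nb\Phi\|+\|h\|\big)
\leq CE^{1/2}\big(p(\Phi,\Phi)^{1/2}+\|h\|\big).
\]
Pairing \eqref{P} with $\Phi$ gives $p(\Phi,\Phi)^{1/2}\leq\|W\|+\|h\|$. Thus
$\e^{-1}|I_2|\leq C(E+\|h\|^2)$.

\emph{Estimate of $I_3$.} If $T_i>0$, then $\|G\|\leq CE^{1/2}$. If $T_i=0$, we
use $\ip gG=p(g,Y)$. Either way, $|I_3|\leq CE^{1/2}(\|f\|+\|g\|_*)$.

Altogether $E'\leq C(E+\|f\|^2+\|g\|_*^2+\|h\|^2)$. Integrate in time and use
\eqref{equiv}.
\end{proof}

We return to the remainder system \eqref{re}, and set
\[
Z(t)=1+\|W(t)\|_s+\|U(t)\|_{s,*}.
\]

\begin{lemma}\label{L2}
Suppose that a solution of \eqref{sc} satisfies $Z\leq\e^{-1/2}$ on
$[0,\tau]\subset[0,\tau_0]$. Then, on this interval,
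\begin{equation}\label{ap}
\|(n-1,\bu)\|_s\leq C\e,\qquad \tri{(N,U,\Phi)}_s\leq CZ,\qquad Z(t)\leq CZ(0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{The density and the potential.} Power series in the algebra $H^s$ give
$\|a-1\|_s\leq C\e$, and $\|q(z)\|_s\leq C\|z\|_s^2$ whenever
$\e^2\|z\|_s\leq1$. Hence $N=n_a(W+\e^2q(W))$ satisfies $\|N\|_s\leq CZ$. Also
$\|\bv\|_{s,*}\leq M+\e Z\leq C$. This proves the first bound in \eqref{ap}.
By Lemma \ref{L1}, $\phi=S(n)$ and $\phi_a=S(n_a-\e^4r_3)$, so
\[
\|\Phi\|_s^2+2\e\|\nb\Phi\|_s^2+\e^2\|\lb\Phi\|_s^2=\|(1-\e\lb)\Phi\|_s^2
\leq4\|N+\e^2r_3\|_s^2\leq CZ^2 .
\]
This proves the second.

\emph{The sources and the coefficients.} By \eqref{H}, the function
\[
1-ae^{\phi_a}=-a\big\{\e(\tp-\tn)+(e^{\phi_a}-1-\phi_a)\big\}
\]
has $H^s$ norm at most $C\e^2$. The formulas for $f,g,h$ and the product
estimate in \eqref{star} now give
\[
\|f\|_s+\|g\|_{s,*}\leq CZ,\qquad \|h\|_s\leq C\sqrt\e\,Z^2\leq CZ .
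\]
By \eqref{Xa}, $Xa=a(\nb\cdot\tu+\e^2f)$ is bounded by $C$. Together with
$\|a-1\|_s\leq C\e$ and $\|\bv\|_s\leq C$, this shows that $a$ and $\bv$ satisfy
the hypotheses of Proposition \ref{lin} with $L=C$.

\emph{The differentiated system.} Apply $\Lambda^s$ to \eqref{re}. Then
$\Lambda^s(W,U,\Phi)$ solves \eqref{re-1}, \eqref{re-2} and \eqref{P} with the
sources
\begin{align*}
f_s&=\Lambda^sf-[\Lambda^s,\bv]\cdot\nb W,\qquad
g_s=\Lambda^sg-[\Lambda^s,\bv]\cdot\nb U,\\
h_s&=\Lambda^sh+\e^{-1/2}\big([\Lambda^s,a-1]\lb\Phi
 -\nb a\cdot\nb\Lambda^s\Phi\big).
\end{align*}
By \eqref{KP} and \eqref{star}, $\|f_s\|+\|g_s\|_*\leq CZ$. By \eqref{KP} and
$\|\lb\Phi\|_{s-1}\leq\|\nb\Phi\|_s$,
\[
\|h_s\|\leq CZ+C\e^{-1/2}\|a-1\|_s\|\nb\Phi\|_s
\leq CZ+C\sqrt\e\,\|\nb\Phi\|_s\leq CZ .
\]
Proposition \ref{lin} therefore gives
$Z(t)^2\leq CZ(0)^2+C\int_0^tZ^2\,dt'$. Gronwall's inequality yields the third
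bound in \eqref{ap}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th}}]
Put $A=1+\|N_0\|_s+\|U_0\|_{s,*}$. Since $W=\e^{-2}\log(1+\e^2aN)$ and
$\e^2\|N_0\|_s$ is small, $Z(0)\leq CA$. The data satisfy
$\|(n-1,\bu)\|_s\leq C\e$, so Lemma \ref{loc} provides a unique local solution.
Its potential at $t=0$ is the prescribed one by Lemma \ref{L1}, and $Z$ is
continuous.

By Lemma \ref{L2} there is $C_1$, independent of $\e$ and of the data, such that
$Z\leq C_1A$ at $t=0$ and on every interval $[0,\tau]\subset[0,\tau_0]$ on which
the solution exists and $Z\leq\e^{-1/2}$. Choose $c_0\leq1/(2C_1)$. Then
$C_1A\leq\frac12\e^{-1/2}$ by \eqref{data}, so $Z$ never reaches $\e^{-1/2}$.
Hence \eqref{ap} holds for as long as the solution exists in $[0,\tau_0]$.
For fixed $\e$, these bounds allow Lemma \ref{loc} to be applied from every such
time with the same time step. The solution therefore exists on $[0,\tau_0]$, and
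there $\tri{(N,U,\Phi)}_s\leq CZ\leq CC_1A$. This is \eqref{main}, and 1) and 2)
follow from the definitions of the norms.
\end{proof}

\appendix
\section{Commutator estimates and local existence}

The inequality of Kato and Ponce \cite{KP} states that, for $s>0$,
\[
\|[\Lambda^s,y]z\|\leq
C\big(\|\nabla y\|_{L^\infty}\|z\|_{s-1}+\|y\|_s\|z\|_{L^\infty}\big).
\]
For $s>d/2+1$, the algebra property and Sobolev embedding thus give
\begin{equation}\label{KP}
\|yz\|_s\leq C\|y\|_s\|z\|_s,\qquad
\|[\Lambda^s,y]z\|\leq C\|y\|_s\|z\|_{s-1}.
\end{equation}
The operators $\sqrt\e\,\db_j$ commute with $\Lambda^s$ and obey the Leibniz
rule. Hence, with $C$ independent of $\e$,
\begin{equation}\label{star}
\|yz\|_{s,*}+\|[\Lambda^s,y]\nb z\|_*\leq C\|y\|_{s,*}\|z\|_{s,*}.
\end{equation}

\begin{lemma}[Friedrichs]\label{Fr}
Let $y\in W^{1,\infty}$ and $z\in H^k$ with $k\in\{0,1\}$. Then
$\|[y\partial_j,J_\delta]z\|_k$ is at most $C\|y\|_{W^{1,\infty}}\|z\|_k$ and
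tends to zero as $\delta\to0$.
\end{lemma}

For $k=0$ see \cite[Lemma 17.1.5]{Ho}. The case $k=1$ follows by differentiating
once.

The last tool is the classical local theory. It gives no life span that is
uniform in $\e$.

\begin{lemma}\label{loc}
There is $\eta_1=\eta_1(s,T_i)>0$ with the following property. If
$\|(n_0-1,\bu_0)\|_s\leq\eta_1$ and $\|\bu_0\|_{s+\sigma}\leq R$, then
\eqref{sc} has a unique solution with data $(n_0,\bu_0)$ on a time interval
whose length depends only on $\e,R,s,T_i$.
\end{lemma}

For $T_i=0$, undo the change of variables and use the local existence theorem
for the unscaled system \cite[Theorem 1]{LLS}. It applies to all
$(n_0-1,\bu_0)\in H^s\times H^{s+1}$ with $\inf n_0>0$, and its proof bounds the
life span below in terms of these norms and $\inf n_0$.

For $T_i>0$, the unknown $z=(\sqrt{T_i}\log n,\bu)$ solves
\[
\partial_tz+\sum_jA_j(z)\partial_jz=
\big(0,\ \e^{-3/2}B\bu-\e^{-1}\nb S(n)\big),
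\]
where the matrices $A_j(z)$ are symmetric and affine in $z$. By Lemma \ref{L1},
the right side is defined on a ball of $H^s$ whose radius does not depend on
$\e$. For fixed $\e$ it is Lipschitz there in both $H^s$ and $L^2$. Kato's
theory \cite{K1,K2} gives such a system a unique solution in $C_tH^s$, on a
common time interval for all data in the ball of half the radius.

\begin{thebibliography}{99}

\bibitem{BFT} F. Butori, F. Flandoli and Y. Tahraoui, Hasegawa-Mima equation as
limit of a magnetized pressureless Euler-Boltzmann system, arXiv:2610.30788.

\bibitem{CG} S. Cordier and E. Grenier, Quasineutral limit of an Euler-Poisson
system arising from plasma physics, \emph{Comm. Partial Differential Equations}
25 (2000), 1099--1113.

\bibitem{GHR} D. G\'erard-Varet, D. Han-Kwan and F. Rousset, Quasineutral limit
of the Euler-Poisson system for ions in a domain with boundaries,
\emph{Indiana Univ. Math. J.} 62 (2013), 359--402.

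\bibitem{GP} Y. Guo and X. Pu, KdV limit of the Euler-Poisson system,
\emph{Arch. Ration. Mech. Anal.} 211 (2014), 673--710; arXiv:1202.1830.

\bibitem{HK} D. Han-Kwan, From Vlasov-Poisson to Korteweg-de Vries and
Zakharov-Kuznetsov, \emph{Comm. Math. Phys.} 324 (2013), 961--993;
arXiv:1209.3212.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators III}, Springer, 1985.

\bibitem{K1} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic
systems, \emph{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.

\bibitem{K2} T. Kato, Quasi-linear equations of evolution, with applications to
partial differential equations, in \emph{Lecture Notes in Math.} 448, Springer,
1975, 25--70.

\bibitem{KP} T. Kato and G. Ponce, Commutator estimates and the Euler and
Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 41 (1988), 891--907.

\bibitem{KSM} P. Kirrmann, G. Schneider and A. Mielke, The validity of
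modulation equations for extended systems with cubic nonlinearities,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 122 (1992), 85--91.

\bibitem{LLS} D. Lannes, F. Linares and J.-C. Saut, The Cauchy problem for the
Euler-Poisson system and derivation of the Zakharov-Kuznetsov equation, in
\emph{Studies in Phase Space Analysis with Applications to PDEs},
Birkh\"auser, 2013, 181--213; arXiv:1205.5080.

\bibitem{LP} H. Liu and X. Pu, The QKP limit of the quantum Euler-Poisson
equation, arXiv:1706.07313.

\bibitem{Pu} X. Pu, Dispersive limit of the Euler-Poisson system in higher
dimensions, \emph{SIAM J. Math. Anal.} 45 (2013), 834--878; arXiv:1204.5435.

\bibitem{WY} L. S. Wang and J. Yu, Smooth expanding planar simple waves for
Euler-Poisson-Boltzmann: uniform stability and quasineutral expansion,
arXiv:2609.01589.

\end{thebibliography}
\end{document}
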